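\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On solvable Clifford-Klein forms and invariant measures on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $H$ be the semisimple part of a Levi factor of a proper parabolic subgroup $Q$ of a
semisimple Lie group $G$. Boche\'nski and Tralle proved that $G/H$ has no virtually solvable
compact Clifford-Klein form. We give a short proof of their theorem by elementary measure
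theory. The proof shows more: a discrete group acting properly and co-compactly on $G/H$
preserves no probability measure on $G/Q$.
\end{abstract}

\tableofcontents

\section{Introduction}

This note belongs to the study of compact quotients of homogeneous spaces
\cite{b, bl, kmt, kt, kob, ky, zim}. Let $H$ be a closed subgroup of a semisimple real Lie
group $G$. A {\it compact Clifford-Klein form} of $G/H$ is a compact quotient
$\Gamma\backslash G/H$ by a discrete subgroup $\Gamma\subset G$ acting properly on $G/H$.

For compact $H$ such forms always exist, by Borel's theorem on co-compact lattices \cite{bor}.
For non-compact reductive $H$ they are expected to be exceptional. Kobayashi conjectured that
they exist only when some reductive subgroup of $G$ acts properly and co-compactly on $G/H$
(see \cite{ky}). It is therefore natural to ask which groups $\Gamma$ can be ruled out. The
first answer was given by Benoist.

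\begin{theorem}[Benoist \cite{b}]
Let $G$ be a linear semisimple Lie group and $G/H$ a non-compact homogeneous space of reductive
type. Then no nilpotent discrete subgroup of $G$ acts properly and co-compactly on $G/H$.
\end{theorem}

\noindent
Our purpose is to give a simple proof of the following counterpart for solvable groups.

\begin{theorem}[Boche\'nski and Tralle \cite{bt}]\label{thm:main}
Let $G$ be a connected linear semisimple Lie group of non-compact type, $Q$ a proper parabolic
subgroup of $G$, and $H$ the semisimple part of a Levi factor of $Q$. Then no virtually solvable
discrete subgroup of $G$ acts properly and co-compactly on $G/H$.
\end{theorem}

\noindent
The condition $Q\neq G$ is implicit in \cite{bt}, since $G/H$ is a point when $Q=G$. We deduce
Theorem \ref{thm:main} from a stronger statement, which costs no extra work.

\begin{theorem}\label{thm:measure}
Let $G$ and $Q$ be as above, and let $H$ be any closed unimodular subgroup of the semisimple part
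of a Levi factor of $Q$. If a discrete subgroup $\Gamma\subset G$ acts properly and co-compactly
on $G/H$, then there is no $\Gamma$-invariant probability measure on $G/Q$.
\end{theorem}

\noindent
An amenable group preserves a probability measure on $G/Q$, and so does a group with a finite
orbit in $G/Q$. Hence we also obtain the following.

\begin{corollary}
In the situation of Theorem \ref{thm:measure}, the group $\Gamma$ is not amenable, and no
subgroup of finite index in $\Gamma$ lies in a conjugate of $Q$.
\end{corollary}

These results cover the examples singled out in \cite{bt}, namely $E_8^{VIII}/E_7^{V}$ and
$SL(n,\mathbb{R})/SL(m,\mathbb{R})$ with $n>m>1$. The latter spaces are now known to have no
compact Clifford-Klein forms at all, by much deeper work of Kassel, Morita and Tholozan
\cite{kmt, kt}.

The proof in \cite{bt} replaces $\Gamma$ by a connected solvable group, its syndetic hull, and
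shows that this group is not unimodular. It uses Zariski closures, the Benoist-Kobayashi
properness criterion, a dimension criterion for co-compactness, a factorization theorem for
solvable groups, the Jacobson-Morozov theorem and a Weyl group computation. Boche\'nski,
Jastrz\k{e}bski and Tralle \cite{bjt} later gave a simpler proof, and excluded solvable $\Gamma$
for all the subgroups $H$ of Theorem \ref{thm:measure}. (We know \cite{bjt} only from its
abstract and opening lines, so we do not compare the two arguments step by step.) Cohomological
obstructions to solvable forms, again based on syndetic hulls, are given in \cite{bt2}.

Our proof uses none of the tools just listed. A $\Gamma$-invariant probability measure on $G/Q$
lifts to a $\Gamma$-invariant measure on $G/H$. Right multiplication by a central element of the
Levi factor commutes with $\Gamma$ and shrinks the lifted measure by a constant factor. This is
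impossible when $\Gamma\backslash G/H$ is compact. Solvability is used only to produce the
measure on $G/Q$.

The separate ingredients have precedents. The shrinking factor comes from the determinant of the
adjoint action on the nilradical of the Lie algebra of $Q$, and the corresponding trace is what
produces the contradiction in \cite{bt}. The right action of the centralizer of $H$ on
$\Gamma\backslash G/H$ is the basis of Zimmer's approach \cite{zim}; see also Benoist and
Labourie \cite{bl}. Invariant measures supplied by amenability were applied to geometric
structures by Hirsch and Thurston \cite{ht}. Lemma \ref{lemma:lift} is the usual integration
along fibres, and Lemma \ref{lemma:cover} is a variant of the classical argument that a group
with a lattice is unimodular. What we contribute is their combination, which makes it
unnecessary to analyze the structure of $\Gamma$.

\section{Preliminaries}

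Lie algebras are denoted by Gothic letters. From now on $G$ is a connected linear semisimple
real Lie group. A {\it parabolic subgroup} $Q\subset G$ is the normalizer of a parabolic
subalgebra $\mathfrak{q}$. (Allowing open subgroups of this normalizer, as in \cite{bt}, gives no
new subgroups $H$.) If $L$ is a Levi factor of $Q$, then
$\mathfrak{q}=\mathfrak{l}\oplus\mathfrak{n}$, where $\mathfrak{n}$ is the nilradical. We need
only the following textbook facts.

\begin{proposition}[\cite{kn}, Chapter VII, Section 7]\label{prop:parabolic}
Let $Q\neq G$ be a parabolic subgroup with Levi factor $L$. Then $Q$ is closed, $G/Q$ is compact,
and the center of $L$ contains an element $a$ such that
$$\det\bigl(\Ad(a)|_{\mathfrak{n}}\bigr)>1.$$
\end{proposition}

\noindent
In terms of the Langlands decomposition $Q=MAN$, with $L=MA$, one takes $a=\exp Z$, where
$Z\in\mathfrak{a}$ is such that all the roots of $\mathfrak{a}$ in $\mathfrak{n}\neq 0$ are
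positive on $Z$.

The {\it semisimple part} $S$ of $L$ is the connected subgroup with Lie algebra
$[\mathfrak{l},\mathfrak{l}]$. This Lie algebra is semisimple, so every continuous homomorphism
$S\to\mathbb{R}_{>0}$ is trivial. In particular,
\begin{equation}\label{eq:S}
\bigl|\det\bigl(\Ad(s)|_{\mathfrak{q}}\bigr)\bigr|=1\quad\text{for all } s\in S,
\end{equation}
and $S$ is unimodular. Both conclusions, and hence all our results, remain true if $S$ is
replaced by a finite extension of it inside $L$. Recall that a Lie group $H$ is {\it unimodular}
if and only if $|\det(\Ad(h)|_{\mathfrak{h}})|=1$ for all $h\in H$.

A discrete subgroup $\Gamma\subset G$ is countable. Its action on $X=G/H$ is {\it proper} if, for
each compact $C\subset X$, only finitely many $\gamma\in\Gamma$ satisfy
$\gamma C\cap C\neq\emptyset$. Since $X$ is locally compact, the action is co-compact exactly
when $\Gamma C=X$ for some compact $C$. We do not assume that the action is free.

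By a {\it measure} on a manifold $X$ we mean a positive Borel measure which is finite on compact
sets. By the Riesz representation theorem, each positive linear functional on the space $C_c(X)$
of compactly supported continuous functions is the integral against a unique measure.

Finally, we recall why virtually solvable groups have invariant measures.

\begin{theorem}[Markov-Kakutani; \cite{ds}, Theorem V.10.6]\label{thm:mk}
A commuting family of continuous affine self-maps of a non-empty compact convex subset of a
Hausdorff locally convex space has a common fixed point.
\end{theorem}

\begin{proposition}\label{prop:solvable}
A virtually solvable group $\Gamma$ acting by homeomorphisms on a non-empty compact manifold
preserves a probability measure.
\end{proposition}

\begin{proof}
Let $\Lambda_0\subset\Gamma$ be solvable of finite index, with derived series
$\Lambda_0\supset\dots\supset\Lambda_r=\{e\}$. The set $\mathcal{M}_i$ of $\Lambda_i$-invariant
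probability measures is convex and weak-$*$ compact, and $\mathcal{M}_r\neq\emptyset$. The
abelian group $\Lambda_i/\Lambda_{i+1}$ acts on $\mathcal{M}_{i+1}$ with fixed point set
$\mathcal{M}_i$. By Theorem \ref{thm:mk} and descending induction, $\mathcal{M}_0$ contains a
measure $m_0$. The average of $\gamma_*m_0$ over the cosets
$\gamma\Lambda_0\in\Gamma/\Lambda_0$ is $\Gamma$-invariant.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $H$ be a closed unimodular subgroup of $S$, and let $\Gamma$ be a discrete subgroup of $G$.
Fix $a$ as in Proposition \ref{prop:parabolic}, and put
$$X=G/H,\qquad Y=Q/H,\qquad o=eH,\qquad c=\det\bigl(\Ad(a)|_{\mathfrak{n}}\bigr)^{-1}<1.$$
The set $Y$ is a fibre of the projection $X\to G/Q$, so it is closed in $X$. Since $a$ commutes
with $H$, the formula
$$R(gH)=gaH$$
defines a diffeomorphism of $X$. It commutes with the left action of $G$, and $R(Y)=Y$. We say
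that a measure $\mu$ on $X$ or on $Y$ is {\it contracted} if $\mu(R(E))=c\,\mu(E)$ for all Borel
sets $E$.

\subsection{A contracted measure on $Q/H$}

\begin{lemma}\label{lemma:fibre}
There is a contracted $Q$-invariant measure $\nu$ on $Y$ which is positive on non-empty open
sets.
\end{lemma}

\begin{proof}
An element $h\in H$ acts on $T_oY=\mathfrak{q}/\mathfrak{h}$ by $\Ad(h)$. By \eqref{eq:S} and
the unimodularity of $H$, this map has determinant $\pm1$. Hence a Lebesgue measure on $T_oY$
extends by translation to a smooth positive $Q$-invariant density $\nu$ on $Y$.

Since $R$ commutes with the transitive action of $Q$, its Jacobian with respect to $\nu$ is
constant. Composing $R$ with the left translation by $a^{-1}$ does not change this constant. The
composition $qH\mapsto a^{-1}qaH$ fixes $o$, and its differential at $o$ is $\Ad(a^{-1})$ acting
on
$$\mathfrak{q}/\mathfrak{h}=(\mathfrak{l}/\mathfrak{h})\oplus\mathfrak{n}.$$
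The action on the first summand is trivial, so the Jacobian equals $c$.
\end{proof}

\subsection{Lifting measures from $G/Q$ to $G/H$}

\begin{lemma}\label{lemma:lift}
If $\Gamma$ preserves a probability measure $m$ on $G/Q$, then $\Gamma$ preserves a non-zero
contracted measure $\mu$ on $X$.
\end{lemma}

\begin{proof}
For $f\in C_c(X)$ set
$$\bar f(gQ)=\int_Y f(gy)\,d\nu(y).$$
This depends only on $gQ$, because $\nu$ is $Q$-invariant. When $g$ ranges over a compact set
$B\subset G$, the integrand vanishes outside the compact set $Y\cap B^{-1}\supp f$, so $\bar f$
is finite and continuous. Define $\mu$ by
$$\int_X f\,d\mu=\int_{G/Q}\bar f\,dm.$$
For $\gamma\in\Gamma$ we have $\overline{f\circ\gamma}=\bar f\circ\gamma$, so $\mu$ is
$\Gamma$-invariant. Since $R$ commutes with $G$ and $\nu$ is contracted, we have
$\overline{f\circ R^{-1}}=c\,\bar f$, so $\mu$ is contracted.

Finally, choose a compact $B\subset G$ with $BQ=G$, and a non-negative $f\in C_c(X)$ which is
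positive on $B\cdot o$. Then $\bar f>0$ everywhere, and therefore $\mu\neq0$.
\end{proof}

\subsection{A covering argument and completion of proof}

\begin{lemma}\label{lemma:cover}
If $\Gamma$ acts properly and co-compactly on $X$, then every contracted $\Gamma$-invariant
measure $\mu$ on $X$ is zero.
\end{lemma}

\begin{proof}
Choose a compact $C$ with $\Gamma C=X$, and let $k<\infty$ be the number of $\gamma\in\Gamma$
with $\gamma C\cap C\neq\emptyset$. Then each point of $X$ lies in $\gamma C$ for at most $k$
elements $\gamma$. Put $C_n=R^n(C)$. Since $R$ commutes with $\Gamma$, we also have
$\Gamma C_n=X$. Therefore
$$\mu(C)\le\sum_{\gamma\in\Gamma}\mu(C\cap\gamma C_n)
=\sum_{\gamma\in\Gamma}\mu(\gamma^{-1}C\cap C_n)
\le k\,\mu(C_n)=k\,c^n\mu(C).$$
As $\mu(C)<\infty$ and $c<1$, letting $n\to\infty$ gives $\mu(C)=0$. Countably many
$\Gamma$-translates of $C$ cover $X$, so $\mu=0$.
\end{proof}

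\begin{proof}[Proof of Theorems \ref{thm:measure} and \ref{thm:main}]
Let $\Gamma$ act properly and co-compactly on $G/H$. If $\Gamma$ preserved a probability measure
on $G/Q$, then Lemma \ref{lemma:lift} would contradict Lemma \ref{lemma:cover}. This proves
Theorem \ref{thm:measure}. Since $G/Q$ is compact, Proposition \ref{prop:solvable} now shows
that $\Gamma$ is not virtually solvable. The case $H=S$ is Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
If $\Gamma\subset Q$, one can take $m$ to be a point mass, and then $\mu=\nu$. In general,
however, a solvable discrete subgroup need not have even a finite orbit in $G/Q$. For example,
let $\theta/\pi$ be irrational and view
$\operatorname{diag}(2e^{i\theta},\frac12e^{i\theta})$ as an element of $SL(4,\mathbb{R})$. It
generates a discrete cyclic group with no finite orbit in $\mathbb{R}P^3$. Rotational parts of
this kind are what the last subsection and the erratum of \cite{bt} have to deal with. Working
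with an invariant measure instead of a fixed point avoids the issue.
\end{remark}

\begin{thebibliography}{99}

\bibitem{b} Y. Benoist, {\it Actions propres sur les espaces homog\`enes r\'eductifs},
Ann. of Math. 144 (1996), 315--347.

\bibitem{bl} Y. Benoist, F. Labourie, {\it Sur les espaces homog\`enes mod\`eles de vari\'et\'es
compactes}, Publ. Math. IH\'ES 76 (1992), 99--109.

\bibitem{bjt} M. Boche\'nski, P. Jastrz\k{e}bski, A. Tralle, {\it On locally homogeneous compact
pseudo-Riemannian manifolds}, Colloq. Math. 150 (2017), no. 1.

\bibitem{bt} M. Boche\'nski, A. Tralle, {\it On solvable compact Clifford-Klein forms},
Proc. Amer. Math. Soc. 145 (2017), 1819--1832; with an erratum in arXiv:1507.01912.

\bibitem{bt2} M. Boche\'nski, A. Tralle, {\it On the Hirzebruch-Kobayashi-Ono proportionality
principle and the non-existence of compact solvable Clifford-Klein forms of certain homogeneous
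spaces}, arXiv:1705.03221.

\bibitem{bor} A. Borel, {\it Compact Clifford-Klein forms of symmetric spaces},
Topology 2 (1963), 111--122.

\bibitem{ds} N. Dunford, J. T. Schwartz, {\it Linear Operators, Part I}, Interscience, 1958.

\bibitem{ht} M. W. Hirsch, W. P. Thurston, {\it Foliated bundles, invariant measures and flat
manifolds}, Ann. of Math. 101 (1975), 369--390.

\bibitem{kmt} F. Kassel, Y. Morita, N. Tholozan, {\it Compact quotients of homogeneous spaces and
homotopy theory of sphere bundles}, arXiv:2601.05857.

\bibitem{kt} F. Kassel, N. Tholozan, {\it Sharpness of proper and cocompact actions on reductive
homogeneous spaces}, arXiv:2410.08179.

\bibitem{kn} A. W. Knapp, {\it Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{kob} T. Kobayashi, {\it Proper action on a homogeneous space of reductive type},
Math. Ann. 285 (1989), 249--263.

\bibitem{ky} T. Kobayashi, T. Yoshino, {\it Compact Clifford-Klein forms of symmetric spaces --
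revisited}, Pure Appl. Math. Q. 1 (2005), 591--663.

\bibitem{zim} R. J. Zimmer, {\it Discrete groups and non-Riemannian homogeneous spaces},
J. Amer. Math. Soc. 7 (1994), 159--168.

\end{thebibliography}

\end{document}
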